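\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ot}{\otimes}
\newcommand{\ddR}{d_{dR}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\At}{At}
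\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\End}{End}

\title{The $\hat{A}$ genus from a change of variables\\ in one-dimensional Chern-Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gwilliam and Grady that one-dimensional Chern-Simons theory has a one-loop Batalin-Vilkovisky quantization whose effective action is the logarithm of the $\hat{A}$ class. A single substitution gives the effective action at every scale in closed form. The renormalization group equation is then the chain rule, and the quantum master equation is an integration by parts for a Green's function. The proof covers all curved $L_\infty$ algebras of finite rank, and one transgression formula carries it over to complex and smooth manifolds.
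\end{abstract}

\tableofcontents

\section{Introduction}

In quantum mechanical derivations of the index theorem, the $\hat{A}$ class enters as the determinant of a first-order operator on the circle. Gwilliam and Grady \cite{GG}, adapting Costello's work on the Witten genus \cite{Cos2}, established a rigorous version of this phenomenon in the theory of effective Batalin-Vilkovisky (BV) quantization \cite{Cos1}. They quantized a one-dimensional Chern-Simons theory, which includes the sigma model with target a cotangent bundle, and they identified its one-loop effective action with $\log \hat{A}$. The purpose of this paper is to prove their theorems by direct calculation.

The argument has two steps:
\begin{enumerate}
\item[(1)] for a curved $L_\infty$ algebra $\fg$, we write down the effective action and check that it is a quantization;
\item[(2)] when $\fg$ encodes a manifold, we compare its $\hat{A}$ class with the Chern-Weil form.
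\end{enumerate}
These occupy Parts I and II. From \cite{GG} we take only definitions.

We begin with the case of a complex manifold. Throughout, $T^*X$ is completed along its zero section, as in \cite{GG}. We write $\pi$ for its Poisson bivector, $L_\pi$ for the Lie derivative along $\pi$, and $\{-,-\}$ for the bracket measuring the failure of $L_\pi$ to be a derivation. Forms of type $(p,q)$ sit in degree $q-p$.

\begin{theorem}\label{thm:complex}
Let $X$ be a complex manifold. The sigma model from $S^1$ to $T^*X$ has a BV quantization involving only graphs with at most one loop. It yields a quasi-isomorphism from the global quantum observables to
\[
\left(\Omega^{-*,*}(T^*X)[[\hbar]],\ \bar\partial + \hbar L_\pi + \hbar\{\log(e^{-c_1(X)/2}\Td(X)),-\}\right).
\]
\end{theorem}

The hypothesis of \cite{GG} that $X$ be compact K\"ahler is not needed. Behind this statement lies the main theorem, which concerns the Chern-Simons theory with values in $\fg \oplus \fg^\vee[-2]$. Let $d_\fg$ denote the Chevalley-Eilenberg differential.

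\begin{theorem}\label{thm:main}
Let $\fg$ be a curved $L_\infty$ algebra of finite rank. On $\RR$ and on $S^1$, the renormalization group flow of the Chern-Simons interaction needs no counterterms, and it defines a BV quantization $I[L] = I^{(0)}[L] + \hbar I^{(1)}[L]$ with the following properties.
\begin{enumerate}
\item[(a)] It involves only graphs with at most one loop, and it is invariant under translation and under dilation of $\fg^\vee[-2]$.
\item[(b)] On the space $\cH$ of harmonic fields on $S^1$,
\[
I^{(1)}[\infty]\big|_\cH = \log \hat{A}(B\fg) = \log\left(e^{-c_1(T_{B\fg})/2}\Td(T_{B\fg})\right).
\]
\item[(c)] Flowing to scale $\infty$ and restricting to $\cH$ is a quasi-isomorphism from the global quantum observables on $S^1$ to
\[
\left(\Omega^{-*}(T^*B\fg)[[\hbar]],\ d_\fg + \hbar L_\pi + \hbar\{\log\hat{A}(B\fg),-\}\right).
\]
\end{enumerate}
\end{theorem}

For a smooth manifold one must take rotation of the circle into account. Let $u$ be a variable of degree $2$, and let $\hat{A}_u(X)$ be the $\hat{A}$ class with each $ch_k(X)$ replaced by $u^k ch_k(X)$.

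\begin{theorem}\label{thm:smooth}
Let $X$ be a smooth manifold. The sigma model from $S^1$ to $T^*X$ has a BV quantization involving only graphs with at most one loop. The restriction of $I^{(1)}[\infty]$ to $\cH$ is equivariantly cohomologous to $\log\hat{A}_u(X)$, and the quantization yields a quasi-isomorphism from the $S^1$-invariant global quantum observables to
\[
\left(\Omega^{-*}(T^*X)[[u]][[\hbar]],\ ud + \hbar L_\pi + \hbar\{\log\hat{A}_u(X),-\}\right).
\]
\end{theorem}

\begin{remark}
Three points help in comparing these statements with \cite{GG}. First, we display the internal differentials $d_\fg$ and $\bar\partial$, and we write the complex in (c) as in Grady's restatement \cite{Gr}. Second, we follow \cite{GG} in forming $\hat{A}_u(X)$ from the Chern character of $TX \ot \CC$. At $u=1$ it is therefore Hirzebruch's class of the manifold $T^*X$, which is the square of his class of $X$. Third, when $\ell_1^2 \neq 0$ the master equation needs a curvature term, which is not displayed in \cite{GG}. We include it, following Li and Li \cite{LL}; see section \ref{sec:quant}.
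\end{remark}

\subsection{The proof from the perspective of quantum field theory}

The Chern-Simons interaction has the form $\langle \beta, F(\alpha)\rangle$, linear in half of the fields. Let $P$ be the propagator, let $p$ be its scalar kernel, and define a new field $a$ by $a + PF(a) = \alpha$. We will see that the effective action is
\[
\langle \beta, F(a)\rangle - \hbar \Tr\log(1 + pA),
\]
where $A$ is the 1-form part of $F'(a)$. In the variable $a$, the tree-level differential at any scale is just the classical differential, and it acts on $A$ by a gauge transformation. The quantum master equation thus reduces to the gauge variation of one determinant. That variation can be computed exactly at each scale, with no ultraviolet cutoff to remove.

The shape of this formula is known. Mnev \cite{Mn1}, \cite[Statement 11]{Mn2} wrote the effective action of an abstract $BF_\infty$ theory as a value at a stationary point plus a superdeterminant. He read the master equation as the invariance of a measure, and he treated the circle for ordinary Lie algebras. His work is the closest precedent for Part I. The same Gaussian integral underlies Lagrange-Good inversion \cite{Ab}, and varying a determinant by restricting a Green's function to the diagonal goes back to Schwinger \cite{Sch}. Our contribution is to use the formula at finite scale and to derive Costello's axioms from it.

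This replaces most of the work in the earlier proofs. In \cite{GG}, the wheels are estimated one by one, the obstruction to the master equation is expanded over marked graphs, and the obstruction complex is computed. Grady, Li and Li \cite{GLL} reach all symplectic targets by means of Fedosov connections and integrals over compactified configuration spaces; see also \cite{GLX}. None of these tools is needed here.

For part (c) we invert the commutator of the differential with a homotopy. The same operator is the Hamiltonian that Cattaneo and Mnev \cite{CM} use to study the BV pushforward.

\subsection{The proof from the perspective of formal geometry}

The encoding of a manifold by an $L_\infty$ algebra is due to Kapranov \cite{Kap} and Costello \cite{Cos2}. The tangent bundle of the resulting space carries two natural connections. One is flat, and its equivariant curvature is the Atiyah class. The other is the Taylor expansion of a connection on $X$. The transgression formula of Chern and Simons \cite{ChS} relates their characteristic forms. It treats the complex and smooth cases together, and it takes the place of the local jet computation and the zig-zag argument of \cite{GG}. The only other ingredient of Part II is Fedosov's contracting homotopy \cite{Fed}.

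\part{The quantization in closed form}

This part proves Theorem \ref{thm:main}. After fixing conventions, we give the formula for the effective action, verify the two equations it must satisfy, and evaluate it on harmonic fields.

\section{Setting up the theory}

We work over $\CC$ with the Koszul sign rule, and all commutators are graded.

\subsection{The target}

Let $R$ be a commutative dg algebra with a nilpotent ideal $\mathfrak{n}$, and let $R^\sharp$ be the underlying graded algebra. Let $\fg$ be a curved $L_\infty$ algebra over $R$, locally free of finite rank over $R^\sharp$. Everything below is natural in $\fg$, so it applies to sheaves as well.

Put $V = \fg[1]$. The brackets $\ell_n$ are symmetric operations of degree $1$ on $V$, and $\ell_0 \in \mathfrak{n}V$. They are $R^\sharp$-linear, except that $\ell_1$ obeys the Leibniz rule. Set
\[
F(v) = \sum_{n \neq 1} \frac{\ell_n(v,\dots,v)}{n!}, \qquad
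F'(v) = \sum_{n \geq 2} \frac{\ell_n(v,\dots,v,-)}{(n-1)!}, \qquad
\rho = \ell_1^2 .
\]
If a derivation $q$ of an $R^\sharp$-algebra $\Lambda$ extends the differential of $R$, we let it act on $\Lambda \ot_{R^\sharp} V$ as $q \ot 1 + 1 \ot \ell_1$. When $q^2 = 0$ on $\Lambda$, we then have $q^2 = \rho$ on $\Lambda \ot V$.

Let $y$ be the tautological element of $\cO(B\fg) \ot V$, where $\cO(B\fg) = C^*(\fg)$. The Chevalley-Eilenberg differential is defined by $d_\fg y + F(y) = 0$. Identify vector fields with $\cO(B\fg) \ot V$ by $Z \mapsto Zy$. The operator $[d_\fg,-]$ becomes $d_\fg + F'(y)$, and so
\begin{equation}\label{eq:tangent}
(d_\fg + F'(y))^2 = 0.
\end{equation}

Let $\Omega^{-*}(B\fg)$ be the completed algebra of forms relative to $R$, graded so that its de Rham differential $\ddR$ has degree $-1$. The \emph{Atiyah class} is
\[
\At = [\ddR,\ d_\fg + F'(y)] = \ddR F'(y) \in \Omega^{-*}(B\fg) \ot \End V.
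\]
With $\str$ the supertrace on $V$, we define
\[
\log\hat{A}(B\fg) = \str \varphi\!\left(\frac{\At}{2\pi i}\right), \qquad
\varphi(x) = \log\frac{x/2}{\sinh(x/2)} = \log\frac{x}{1-e^{-x}} - \frac{x}{2}.
\]
The second expression for $\varphi$ gives the second equality in Theorem \ref{thm:main}(b).

\subsection{Fields and kernels}

Let $M$ be $\RR$ or $S^1 = \RR/\ZZ$, with coordinate $t$ and de Rham complex $(\Omega,d)$.\footnote{On $\RR$ we use Schwartz forms. The only quantity below that does not decay is the constant $\ell_0$, and it is always multiplied by a Schwartz factor before it is integrated.} The fields are $\cE = \Omega \ot (V \oplus V^\vee)$, and $\cO(\cE)$ is the algebra of formal power series on $\cE$ with values in $R^\sharp$. We calculate with the tautological field $(\alpha,\beta)$, an element of degree $0$ in $\cO(\cE) \ot \cE$. The pairing $\langle \beta, g\rangle = \int_M \beta(g)$ has degree $-1$. The kinetic operator is $d + \ell_1$, and the interaction is
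\[
I_{CS} = \langle \beta, F(\alpha)\rangle .
\]

By a \emph{propagator kernel} we mean an odd bounded function $p$ on $M$ that is continuous away from $0$, and rapidly decreasing if $M = \RR$. In particular $p(0) = 0$. We use the same letter for convolution with $p$. The associated propagator $P$ is the operator on $\Omega$ that kills 0-forms and sends $dt\,g$ to $pg$. Any product of two propagators is zero.

On $\RR$, the heat kernel and the kernel of $P_L = \int_0^L d^* e^{-r[d,d^*]}\,dr$ are
\[
k_L(t) = (4\pi L)^{-1/2} e^{-t^2/4L}, \qquad p_L(t) = \sign(t) \int_{|t|}^\infty k_L .
\]
On $S^1$ we periodize both functions. There we also allow $L = \infty$, with $k_\infty = 1$ and $p_\infty(t) = \frac12 - t$ for $0<t<1$. Let $K_L$ be convolution with $k_L$ on forms of either degree. The function $p_L$ jumps by $1$ at the origin and has derivative $-k_L$ elsewhere. Hence $p_L - p_\epsilon$ is smooth for $\epsilon > 0$, and as operators
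\begin{equation}\label{eq:homotopy}
\partial_t \, p_L = p_L \, \partial_t = 1 - k_L, \qquad [d,P_L] = 1 - K_L .
\end{equation}

\subsection{What a quantization is}\label{sec:quant}

For an operator $T$ on $\Omega \ot V$ with smooth kernel, let $\partial_T$ be contraction with that kernel. It is a constant-coefficient operator on $\cO(\cE)$, of first order in $\alpha$ and of first order in $\beta$. We fix its sign by the rule
\[
[\partial_T, \langle\beta,g\rangle]\,\alpha = -Tg \qquad (g \in \Omega \ot V).
\]
The BV Laplacian is $\Delta_L = \partial_{K_L}$, and $\{-,-\}_L$ is its bracket. The renormalization group flow $W$ is defined by
\[
e^{W(T,I)/\hbar} = e^{\hbar\partial_T} e^{I/\hbar}.
\]
These series converge when fields have weight $1$ and $\hbar$ and $\mathfrak{n}$ have weight $2$. Expanding them gives the usual sum over connected graphs \cite[Chapter 2]{Cos1}.

Let $Q_L$ be the derivation of $\cO(\cE)$ induced by $d + \ell_1 - P_L\rho$. It extends the differential of $R$ and is characterized by
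\begin{equation}\label{eq:QL}
(Q_L + d - P_L\rho)\alpha = 0, \qquad
Q_L\langle\beta,g\rangle = -\langle\beta, (Q_L + d - P_L\rho)g\rangle
\end{equation}
for $g \in \cO(\cE) \ot \Omega \ot V$. Put
\[
\widehat{Q}_L = Q_L + \hbar\Delta_L - \hbar^{-1}\langle\beta,\rho\alpha\rangle .
\]

\begin{definition}\label{def:quant}
A \emph{quantization} of $I_{CS}$ is a family $I[L] \in \cO(\cE)[[\hbar]]$, for $L>0$, such that
\begin{enumerate}
\item[(i)] $I[L] = W(P_L - P_\epsilon, I[\epsilon])$ for $0 < \epsilon < L$;
\item[(ii)] as $L \to 0$, each Taylor coefficient of $I[L]$ has an asymptotic expansion in local functionals, and $I[L] \to I_{CS}$ modulo $\hbar$;
\item[(iii)] the quantum master equation $\widehat{Q}_L\, e^{I[L]/\hbar} = 0$ holds.
\end{enumerate}
\end{definition}

When $\rho = 0$ this is exactly the definition in \cite{Cos1} and \cite{GG}. When $\rho \neq 0$ the kinetic operator does not square to zero, and the terms containing $\rho$ are the correction introduced in \cite{LL}; see also \cite{Ng}.

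The \emph{global quantum observables} on $S^1$ are
\[
\Obs_L = (\cO(\cE)[[\hbar]],\ \cD_L), \qquad
\cD_L = e^{-I[L]/\hbar}\,\widehat{Q}_L\, e^{I[L]/\hbar} = Q_L + \{I[L],-\}_L + \hbar\Delta_L .
\]
The operator $\widehat{Q}_L$ squares to zero, and $e^{\hbar\partial_{P_L - P_\epsilon}}$ intertwines $\widehat{Q}_\epsilon$ with $\widehat{Q}_L$. These are standard facts about the free theory, and we check them in appendix \ref{app:free}. They show that $\Obs_L$ is a complex and that the flow gives isomorphisms $\Obs_\epsilon \cong \Obs_L$ for $0<\epsilon<L \leq \infty$.

\section{Solving the renormalization group equation}

\subsection{The formula}

Fix a propagator kernel $p$. Since $P\ell_0 = 0$, the map $a \mapsto a + PF(a)$ is the identity plus terms of order at least two. It is therefore a formal change of coordinates on $\Omega \ot V$. Define $a$, $f$, $c$ and $A$, as functions of $\alpha$, by
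\begin{equation}\label{eq:subst}
a + PF(a) = \alpha, \qquad f = F(a), \qquad F'(a) = c + dt\,A .
\end{equation}
Here $c$ and $A$ are $\End V$-valued functions of $t$, of degrees $1$ and $0$, and we regard them as multiplication operators. For an operator $T$ on $V$-valued functions that is given by a kernel, write $\Tr T = \int_M \str T(t,t)\,dt$. Set
\begin{equation}\label{eq:action}
I(p) = \langle\beta,f\rangle + \hbar J, \qquad
J = -\Tr\log(1+pA) = \sum_{n \geq 1} \frac{(-1)^n}{n} \Tr (pA)^n .
\end{equation}

Iterating $a = \alpha - PF(a)$ shows that each Taylor coefficient of $I(p)$ is a finite sum of integrals
\begin{equation}\label{eq:integral}
\int_{M^n} \Psi(t_1,\dots,t_n) \prod_{(i,j)} p(t_i - t_j)\ dt_1 \cdots dt_n .
\end{equation}
Here $\Psi$ is a product of components of the fields, and the pairs $(i,j)$ are the edges of a connected graph. These integrals converge absolutely because $p$ is bounded and integrable. Fubini's theorem then justifies the cyclic rearrangements of traces below.

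\begin{lemma}\label{lem:contract}
Let $I = I(p)$ and let $T$ have smooth kernel. Let $v_T$ be the vector field with $v_T\alpha = -Tf$ and $v_T\beta = 0$. Then
\begin{equation}\label{eq:contract}
\hbar\,\partial_T\, e^{I/\hbar} = \left(\hbar^{-1} v_T I + \dv v_T\right) e^{I/\hbar},
\qquad \dv v_T = -\Str\left(T\,\frac{\partial f}{\partial\alpha}\right),
\end{equation}
where $\Str$ is the supertrace on $\Omega \ot V$. If $T$ is a propagator with smooth kernel $\theta$, and $K$ is convolution with a smooth function $k$, then
\begin{align}
\dv v_T &= -\Tr\left(\theta A (1+pA)^{-1}\right), \label{eq:divT}\\
\dv v_K &= -\Tr\left(kc\,(1+pA)^{-1}\right) + \Tr\left(k(1+Ap)^{-1}c\right). \label{eq:divK}
\end{align}
\end{lemma}

\begin{proof}
The $\beta$-derivative in $\partial_T$ brings down a factor $f/\hbar$. The $\alpha$-derivative then falls either on the exponential or on this factor. That is \eqref{eq:contract}.

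Write $F' = F'(a)$. Differentiating \eqref{eq:subst} gives
\[
\frac{\partial f}{\partial\alpha} = F'(1+PF')^{-1} = (1+F'P)^{-1}F' .
\]
On 0-forms $PF'$ acts as $pA$. So the first expression sends a 0-form $g$ to $(c + dt\,A)(1+pA)^{-1}g$. This gives \eqref{eq:divT} and the first term of \eqref{eq:divK}.

The operator $F'P$ kills 0-forms, and modulo 0-forms it sends $dt\,g$ to $dt\,Apg$. So the second expression sends $dt\,g$ to $-dt\,(1+Ap)^{-1}cg$ modulo 0-forms. The sign here is the Koszul sign of an odd operator passing $dt$. Thus the diagonal block on 1-forms is $(1+Ap)^{-1}c$. It enters the supertrace with a minus sign, which gives the second term of \eqref{eq:divK}.
\end{proof}

\subsection{The flow}

\begin{prop}\label{prop:RG}
If $p$ and $p'$ are propagator kernels and $p'-p$ is smooth (Schwartz, on $\RR$), then $I(p') = W(P'-P, I(p))$.
\end{prop}

\begin{proof}
Put $\theta = p'-p$ and $T = P'-P$. Form \eqref{eq:subst} and \eqref{eq:action} with the kernel $p_r = p + r\theta$. Let $\partial_r$ be the derivative at fixed $\alpha$, and let $\tilde\partial_r$ be the derivative at fixed $a$. Since $\tilde\partial_r\alpha = Tf$, the chain rule says that $\tilde\partial_r = \partial_r - v_T$. Both $f$ and $A$ depend on $a$ alone, so
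\[
\tilde\partial_r f = 0, \qquad \tilde\partial_r J = -\Tr\left(\theta A(1+p_rA)^{-1}\right) = \dv v_T
\]
by \eqref{eq:divT}. Hence $\partial_r I = v_T I + \hbar \dv v_T$. By \eqref{eq:contract} this reads $\partial_r e^{I/\hbar} = \hbar\partial_T e^{I/\hbar}$. Therefore $e^{-r\hbar\partial_T}e^{I(p_r)/\hbar}$ does not depend on $r$.
\end{proof}

We now set
\[
I[L] = I(p_L), \qquad\text{so that}\qquad I^{(0)}[L] = \langle\beta,f\rangle, \quad I^{(1)}[L] = J .
\]

\begin{prop}\label{prop:pre}
The family $I[L]$ satisfies (i) and (ii) of Definition \ref{def:quant} and has the properties listed in Theorem \ref{thm:main}(a). Moreover
\begin{equation}\label{eq:naive}
I[L] = \lim_{\epsilon\to 0} W(P_L - P_\epsilon, I_{CS}).
\end{equation}
\end{prop}

\begin{proof}
Condition (i) is a case of Proposition \ref{prop:RG}. Since $I(0) = I_{CS}$, the same proposition gives $W(P_L-P_\epsilon, I_{CS}) = I(p_L - p_\epsilon)$. On $\RR$ we have $|p_\epsilon| \leq |p_L|$, and $p_\epsilon \to 0$ pointwise. After periodizing, $p_\epsilon$ is still uniformly bounded and tends to zero pointwise. Dominated convergence in \eqref{eq:integral} now gives \eqref{eq:naive}.

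For (ii), first let $M = \RR$, so that $p_L(t) = p_1(t/\sqrt{L})$. Substituting $t_j = t + \sqrt{L}\,x_j$ with $x_1 = 0$ turns \eqref{eq:integral} into
\[
L^{(n-1)/2} \int \Psi\left(t,\, t+\sqrt{L}\,x_2,\, \dots,\, t+\sqrt{L}\,x_n\right) \prod_{(i,j)} p_1(x_i-x_j)\ dt\,dx_2\cdots dx_n .
\]
The product decays rapidly in $x$ because the graph is connected. Taylor's theorem, applied to $\Psi$, gives an asymptotic expansion in $\sqrt{L}$ with local coefficients. Only the terms with $n=1$ survive as $L \to 0$, and they add up to $I_{CS}$. On $S^1$, periodization changes $p_L$ on $[-\frac12,\frac12]$ by $O(L^\infty)$, and $p_L$ is itself $O(L^\infty)$ outside any neighborhood of $0$. So the same local functionals give the expansion there.

Finally, $I[L]$ is linear in $\hbar$, so only graphs with at most one loop contribute. Formula \eqref{eq:action} is translation invariant. It has weight one under simultaneous rescaling of $\beta$ and $\hbar$, which is the meaning of dilation invariance.
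\end{proof}

\section{Solving the quantum master equation}

In this section $L$ is fixed, and we drop it from $p$, $k$, $P$ and $K$. Let $q$ be the classical differential written in the coordinate $a$. That is, $q$ is the Chevalley-Eilenberg differential of $\Omega \ot \fg$, defined by
\begin{equation}\label{eq:MC}
(q+d)\,a = -f .
\end{equation}
Applying $q+d$ once more gives
\begin{equation}\label{eq:Bianchi}
(q+d)\,f = -\rho a .
\end{equation}
Equation \eqref{eq:MC} says that $y \mapsto a$ is a map of dg algebras. Pulling back \eqref{eq:tangent} along it gives $(q+d+c+dt\,A)^2 = 0$. The coefficient of $dt$ in this identity is
\begin{equation}\label{eq:gauge}
qA = \partial_t c + [A,c].
\end{equation}
So $q$ acts on the connection $D = \partial_t + A$ by the gauge transformation $c$.

\subsection{The variation of the determinant}

\begin{lemma}\label{lem:ward}
$qJ + \dv v_K = 0$.
\end{lemma}

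\begin{proof}
Let $G = (1+pA)^{-1}p = p(1+Ap)^{-1}$. By \eqref{eq:homotopy},
\[
DG = 1 - k(1+Ap)^{-1}, \qquad GD = 1 - (1+pA)^{-1}k .
\]
Thus $G$ is a Green's function for $D$ up to smoothing operators, and
\begin{equation}\label{eq:comm}
[D,G] = (1+pA)^{-1}k - k(1+Ap)^{-1}.
\end{equation}

Put $g(t) = G(t,t)$. We claim that the kernel of $[D,G]$ restricts on the diagonal to $\partial_t g + [A,g]$. Write $G = p + G_1$ with $G_1 = \sum_{n\geq 1}(-pA)^np$, so that $g(t) = G_1(t,t)$. Every term of $G_1$ contains at least two factors $p$, so its kernel $G_1(s,t)$ is continuous. Translating $s$, $t$ and the integration variables together moves only the smooth factors $A$. Hence $(\partial_s+\partial_t)G_1$ exists and is continuous. It follows that $[D,G_1]$ has the continuous kernel
\[
(\partial_s+\partial_t)G_1(s,t) + A(s)G_1(s,t) - G_1(s,t)A(t),
\]
whose restriction to the diagonal is $\partial_t g + [A,g]$. The remaining term $[D,p] = [A,p]$ has kernel $(A(s)-A(t))\,p(s-t)$, which is continuous and vanishes on the diagonal. This proves the claim.

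Now use \eqref{eq:gauge} and integrate by parts:
\[
qJ = -\Tr(G\,qA) = -\int_M \str\big(g\,(\partial_t c + [A,c])\big)\,dt
= \int_M \str\big((\partial_t g + [A,g])\,c\big)\,dt = \Tr([D,G]\,c).
\]
By \eqref{eq:comm} and \eqref{eq:divK}, the last expression is $-\dv v_K$.
\end{proof}

\subsection{The equation}

\begin{prop}\label{prop:QME}
The functional $I = I[L]$ satisfies the quantum master equation.
\end{prop}

\begin{proof}
We first express $q$ in the coordinate $\alpha = a + Pf$. From \eqref{eq:MC}, \eqref{eq:Bianchi} and \eqref{eq:homotopy},
\[
(q+d)\alpha = -f + (1-K)f + P\rho a = -Kf + P\rho\alpha,
\]
where the last step uses $P^2=0$. Comparing with \eqref{eq:QL}, we see that $q = Q_L + v_K$ on functionals of $\alpha$. By \eqref{eq:QL} and \eqref{eq:Bianchi},
\[
(Q_L+v_K)\langle\beta,f\rangle = -\langle\beta,(q+d-P\rho)f\rangle
= \langle\beta,\rho a + P\rho f\rangle = \langle\beta,\rho\alpha\rangle .
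\]
Formula \eqref{eq:contract} now gives
\[
e^{-I/\hbar}\,\widehat{Q}_L\,e^{I/\hbar}
= \hbar^{-1}\big((Q_L+v_K)I - \langle\beta,\rho\alpha\rangle\big) + \dv v_K
= qJ + \dv v_K ,
\]
and this vanishes by Lemma \ref{lem:ward}.
\end{proof}

Propositions \ref{prop:pre} and \ref{prop:QME} show that $I[L]$ is a quantization and prove Theorem \ref{thm:main}(a).

\section{Harmonic fields and observables}

From now on $M = S^1$. The harmonic fields are $\cH = \CC[dt] \ot (V \oplus V^\vee)$. The operator $K_\infty$ is the projection onto $\cH$, and $P_\infty$ vanishes on $\cH$. We identify $\cO(\cH)$ with $\Omega^{-*}(T^*B\fg)$ by writing
\begin{equation}\label{eq:harmonic}
\alpha = y + \frac{dt}{2\pi i}\,\ddR y, \qquad \beta = \kappa\left(w + \frac{dt}{2\pi i}\,\ddR w\right).
\end{equation}
Here $w$ is the cotangent coordinate, the factor $2\pi i$ is the normalization of \cite{GG}, and $\kappa \neq 0$ is a constant to be chosen in a moment.

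Let $\iota$ be the derivation of $\cO(\cE)$ that sends the tautological field to $2\pi i$ times its contraction with $\partial_t$. On $\cO(\cH)$ it is $\ddR$. For $T = dt \wedge K_\infty$, the operator $\partial_T$ pairs $\ddR y$ with $\ddR w$, so it is a nonzero multiple of the contraction $\iota_\pi$. Since $[\iota_{\partial_t}, dt\wedge] = 1$, the operator $\Delta_\infty$ is a nonzero multiple of $[\iota,\partial_T]$, and hence of $L_\pi = [\ddR,\iota_\pi]$. We choose $\kappa$ so that $\Delta_\infty = L_\pi$ on $\cO(\cH)$.

\subsection{The effective action at infinity}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
If $\alpha$ is harmonic then so is $F(\alpha)$. Hence $P_\infty F(\alpha) = 0$ and $a = \alpha$. By \eqref{eq:harmonic}, $A$ is the constant matrix $\At/2\pi i$. The Fourier coefficients of $p_\infty$ are $(2\pi i n)^{-1}$ for $n \neq 0$, and $0$ for $n=0$. Therefore
\[
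\Tr(p_\infty A)^m = \str(A^m) \sum_{n\neq 0}(2\pi i n)^{-m} \qquad (m \geq 2),
\]
while $\Tr(p_\infty A) = 0$. Pairing $n$ with $-n$ and using Euler's product for $\sinh$, we find
\[
J = -\str\sum_{n\geq 1}\log\left(1+\frac{A^2}{4\pi^2n^2}\right) = \str\varphi(A) = \log\hat{A}(B\fg). \qedhere
\]
\end{proof}

In terms of $ch_k = \str(\At^k)/\big(k!\,(-2\pi i)^k\big)$, the result is $\sum_{k\geq 1} 2(2k-1)!\,\zeta(2k)\,(2\pi i)^{-2k}\,ch_{2k}$. The proof also shows that
\begin{equation}\label{eq:restricted}
I[\infty]\big|_\cH = I_{CS}\big|_\cH + \hbar\log\hat{A}(B\fg).
\end{equation}

\subsection{Restriction to harmonic fields}

We will use the following observation three times.
\begin{quote}
$(*)$ \ If $\cD$ is a differential and $h$ is an operator of degree $-1$ such that $[\cD,h]$ is invertible, then $h\,[\cD,h]^{-1}$ is a contracting homotopy.
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
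Write $\cE = \cH \oplus \ker K_\infty$, and let $N$ count the degree of a functional in the second summand. Restriction to $\cH$ is surjective, and its kernel is the part of positive $N$-degree.

The derivation $Q_\infty$ preserves $N$-degree, while $\Delta_\infty$ and $\{-,-\}_\infty$ differentiate only along $\cH$. So restriction is a cochain map. On $\cH$ the operators $d$ and $P_\infty$ vanish and $K_\infty$ is the identity. Hence $Q_\infty + \{I_{CS},-\}_\infty$ restricts to the Chevalley-Eilenberg differential of $\CC[dt] \ot (\fg\oplus\fg^\vee[-2])$, which is $d_\fg$ acting on forms. By \eqref{eq:restricted}, the induced differential on $\cO(\cH)[[\hbar]]$ is the one in the theorem.

Let $h$ be the derivation with $h\alpha = P_\infty\alpha$ and $h\beta = P_\infty\beta$. By \eqref{eq:homotopy} and $P_\infty^2=0$ we have $[Q_\infty,h] = N$. Since $h$ involves only the variables in $\ker K_\infty$, it commutes with $\Delta_\infty$, and
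\[
[\cD_\infty,h] = N \pm \{hI[\infty],-\}_\infty .
\]
The functional $hI[\infty]$ vanishes on $\cH$, so the last term raises $N$-degree. A geometric series therefore inverts $[\cD_\infty,h]$ on the kernel of restriction. By $(*)$, that kernel is contractible.
\end{proof}

\subsection{Rotating the circle}\label{sec:rotate}

Contraction with $\partial_t$ is a derivation of $\Omega$ whose values have integral zero, so $\iota I_{CS} = 0$. It commutes with $K_L$ and with every propagator, so $\iota$ commutes with $\Delta_L$ and with the flow. By \eqref{eq:naive}, $\iota I[L] = 0$. Cartan's formula then shows that $[\cD_L,\iota]$ is a multiple of the generator of rotations.

The \emph{$S^1$-invariant observables} are the resulting Cartan complex. It consists of power series in $u$ whose coefficients are rotation-invariant observables, with differential $\cD_L + u\iota$. The flow identifies these complexes at different scales. The homotopy $h$ commutes with rotations and with $\iota$, so the last proof applies without change and gives the following.

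\begin{prop}\label{prop:equivariant}
Flowing to scale $\infty$ and restricting to $\cH$ is a quasi-isomorphism from the $S^1$-invariant observables to
\[
\left(\Omega^{-*}(T^*B\fg)[[u]][[\hbar]],\ d_\fg + u\,\ddR + \hbar L_\pi + \hbar\{\log\hat{A}(B\fg),-\}\right).
\]
\end{prop}

This is the complex of homotopy invariants for the circle action considered in \cite{GG}.

\part{Manifolds as targets}

We now prove Theorems \ref{thm:complex} and \ref{thm:smooth} by a single argument. If $X$ is complex, $z^j$ denotes holomorphic coordinates and $T_X = T^{1,0}X$. If $X$ is smooth, $z^j$ denotes real coordinates, $T_X = TX \ot \CC$, and all mention of $\bar z$ is to be dropped. In both cases the exterior derivative is $d_X = \partial + \bar\partial$, with $\partial = dz^j\,\partial/\partial z^j$. In the smooth case $\bar\partial = 0$ and $\Omega^{-*,*}$ means $\Omega^{-*}$.

\section{Taylor expansion}

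The de Rham complex of jets of functions in the variables $z$ is a sheaf of dg algebras over $R = \Omega_X$. In a chart it is
\begin{equation}\label{eq:jets}
\Omega_X[[s^1,\dots,s^n]], \qquad d_\fg = d_X - dz^j\frac{\partial}{\partial s^j},
\end{equation}
where $s^j$ is the displacement of $z^j$. Using a partition of unity, lift covectors linearly to jets that vanish at the base point. This gives fiber coordinates $y^j = s^j + O(s^2)$ that transform linearly from chart to chart. In these coordinates \eqref{eq:jets} is the Chevalley-Eilenberg complex of a curved $L_\infty$ algebra $\fg_X$, with $V = \Omega_X^\sharp \ot T_X$ and $\mathfrak{n} = \Omega_X^{>0}$. By definition \cite{Cos2, GG}, the sigma model with target $T^*X$ is the Chern-Simons theory of $\fg_X$. Part I supplies its one-loop quantization.

Let $\cC$ denote the global sections of $\Omega^{-*}(T^*B\fg_X)$. Forms, cotangent bundles and $L_\pi$ do not depend on the choice of fiber coordinates, so we may describe $\cC$ using $s$. Let $w_j$ be conjugate to $s^j$. Locally $\cC$ is $\Omega_X[[s,w,\ddR s,\ddR w]]$, with differential still given by \eqref{eq:jets}. Taylor expansion in $z$ defines a map of algebras
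\[
\tau\colon \Omega^{-*,*}(T^*X) \to \cC, \qquad
\psi(z,\bar z,w,dz,dw)\,d\bar z^{\,I} \mapsto \psi(z+s,\bar z,w,\ddR s,\ddR w)\,d\bar z^{\,I}.
\]
It is independent of the chart. It carries the operators $\bar\partial$, $\partial$ and $L_\pi$ on $T^*X$ to $d_\fg$, $\ddR$ and $L_\pi$.

\begin{lemma}\label{lem:taylor}
The map $\tau\colon (\Omega^{-*,*}(T^*X),\bar\partial) \to (\cC,d_\fg)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Consider the sheaf of dg ideals generated by the $s^j$ and the $dz^j$. The quotient by it is $\Omega^{-*,*}(T^*X)$, and $\tau$ is a section of the quotient map. So it suffices to show that the ideal is acyclic. It is a bounded complex of fine sheaves, so we may check this in a chart. For $h = s^j\iota_{\partial/\partial z^j}$ we have
\[
[d_\fg,h] = -(\text{total degree in $s$ and $dz$}) + s^j\frac{\partial}{\partial z^j}.
\]
The last term raises that degree, so this operator is invertible on the ideal. Now apply $(*)$.
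\end{proof}

\section{From the Atiyah class to Chern-Weil forms}

Choose a connection on $T_X$, taking the Chern connection of a Hermitian metric in the complex case. Write it as $d_X + \Gamma$ in the frame $\partial/\partial z^j$, and put
\[
\Theta = \bar\partial\Gamma + u\,(\partial\Gamma + \Gamma^2), \qquad \psi_X = \tr\varphi\!\left(\frac{\Theta}{2\pi i}\right).
\]
In the complex case $\partial\Gamma+\Gamma^2=0$. Then $\Theta$ is the curvature, and $\psi_X$ is the Chern-Weil form of $\log(e^{-c_1(X)/2}\Td(X))$. In the smooth case $\Theta$ is $u$ times the curvature, and $\psi_X$ is the Chern-Weil form of $\log\hat{A}_u(X)$.

\begin{prop}\label{prop:transgression}
There is a global form $\eta \in \Omega^{-*}(B\fg_X)[u]$ of degree $-1$ such that
\[
\tau\psi_X - \log\hat{A}(B\fg_X) = (d_\fg + u\,\ddR)\,\eta .
\]
\end{prop}

\begin{proof}
Let $\mathsf{L} = [d_\fg,-]$ be the differential on the tangent bundle of $B\fg_X$. For an $\Omega_X^\sharp$-linear connection $\nabla$ on this bundle, put
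\[
\cF(\nabla) = [\mathsf{L},\nabla] + u\nabla^2 .
\]
Since $(\mathsf{L}+u\nabla)^2 = u\cF(\nabla)$, we have the Bianchi identity $[\mathsf{L}+u\nabla,\cF(\nabla)] = 0$.

Let $\nabla_0$ be $\ddR$ in the frame $\partial/\partial y^j$, and let $\nabla_1$ be $\ddR + \tau\Gamma$ in the frame $\partial/\partial s^j$. Both are globally defined. The first is flat, so $\cF(\nabla_0) = \At$ by the definition of the Atiyah class. The frame $\partial/\partial s^j$ is killed by $\mathsf{L}$, so
\[
\cF(\nabla_1) = d_\fg\,\tau\Gamma + u\left(\ddR\,\tau\Gamma + (\tau\Gamma)^2\right) = \tau\Theta .
\]

Put $\gamma = \nabla_1-\nabla_0$, $\nabla_r = \nabla_0+r\gamma$ and $\cF_r = \cF(\nabla_r)$. Then $\partial_r\cF_r = [\mathsf{L}+u\nabla_r,\gamma]$. Together with the Bianchi identity, this gives
\[
\partial_r \tr\varphi\!\left(\frac{\cF_r}{2\pi i}\right)
= (d_\fg+u\,\ddR)\,\tr\left(\frac{\gamma}{2\pi i}\,\varphi'\!\left(\frac{\cF_r}{2\pi i}\right)\right).
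\]
The series terminate because every term of $\cF_r$ contains a factor $\ddR y$. Integrating over $0 \leq r \leq 1$ produces $\eta$.
\end{proof}

\section{The observables of the sigma model}

\begin{proof}[Proof of Theorems \ref{thm:complex} and \ref{thm:smooth}]
In the complex case set $u=0$ throughout. The quantization exists by Theorem \ref{thm:main}(a). The assertion about $I^{(1)}[\infty]$ is Theorem \ref{thm:main}(b) combined with Proposition \ref{prop:transgression}.

Put $\psi_0 = \log\hat{A}(B\fg_X)$ and $\psi_1 = \tau\psi_X$, and consider the operators
\[
\cD^{(j)} = d_\fg + u\,\ddR + \hbar L_\pi + \hbar\{\psi_j,-\} \qquad (j = 0,1)
\]
on $\cC[[u]][[\hbar]]$. Theorem \ref{thm:main}(c) in the complex case, and Proposition \ref{prop:equivariant} in the smooth case, give a quasi-isomorphism from the observables to the complex with differential $\cD^{(0)}$.

For a form $\psi$ on $B\fg_X$ we have $L_\pi\psi = 0$, and so $\{\psi,-\} = [L_\pi,\psi]$. This operator is a derivation in the variables $w$ and $\ddR w$, with coefficients that do not involve them. Hence such operators commute with one another. They also commute with $L_\pi$, because $L_\pi^2=0$. For $\lambda = \{\eta,-\}$, Proposition \ref{prop:transgression} gives
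\[
[\lambda,\ d_\fg+u\,\ddR] = \{\psi_1-\psi_0,-\}.
\]
It follows that $e^{\hbar\lambda}\,\cD^{(0)}\,e^{-\hbar\lambda} = \cD^{(1)}$. So $e^{\hbar\lambda}$ is an isomorphism between the two complexes, equal to the identity modulo $\hbar$.

Finally, $\tau$ is a cochain map
\[
\left(\Omega^{-*,*}(T^*X)[[u]][[\hbar]],\ \bar\partial+u\partial+\hbar L_\pi+\hbar\{\psi_X,-\}\right)
\longrightarrow \left(\cC[[u]][[\hbar]],\ \cD^{(1)}\right),
\]
whose source is the complex named in the theorems. Modulo $u$ and $\hbar$, its cone is acyclic by Lemma \ref{lem:taylor}, and so has a $\CC$-linear contraction $h$. The commutator of $h$ with the full differential of the cone is $1 + O(u,\hbar)$. By $(*)$, the map $\tau$ is a homotopy equivalence over $\CC[[u]][[\hbar]]$.

The required quasi-isomorphism is the composite of the flow to scale $\infty$, restriction to $\cH$, the isomorphism $e^{\hbar\lambda}$, and a homotopy inverse of $\tau$.
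\end{proof}

\part{Appendix}
\appendix

\section{The free theory with curvature}\label{app:free}

Here we check the two facts about $\widehat{Q}_L$ on $S^1$ that were quoted in section \ref{sec:quant}. They do not involve the interaction.

An operator $B$ on $\Omega \ot V$ induces a derivation $\delta_B$ of $\cO(\cE)$, through $-B$ on $\alpha$ and through the transpose on $\beta$. Put $S = \langle\beta,\rho\alpha\rangle$. If $B$ and $T$ commute with $\rho$, the Leibniz rule gives
\[
[\delta_B,\delta_{B'}] = \delta_{[B,B']}, \qquad
[\delta_B,\partial_T] = \partial_{[B,T]}, \qquad
\delta_B S = 0, \qquad
[\partial_T,S] = \delta_{T\rho} - \Str(T\rho).
\]
The supertrace vanishes when $T$ is a convolution acting alike on 0-forms and 1-forms, since the two contributions cancel. It also vanishes when $T$ is a propagator, since $T$ then changes form degree.

Let $T = P_L - P_\epsilon$, and for $0 \leq r \leq 1$ put
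\[
P = P_\epsilon + rT, \qquad K = 1-[d,P], \qquad B = d+\ell_1-P\rho, \qquad
\widehat{Q} = \delta_B + \hbar\partial_K - \hbar^{-1}S .
\]
Thus $\widehat{Q}$ runs from $\widehat{Q}_\epsilon$ to $\widehat{Q}_L$. We have $B^2 = K\rho$ and $[B,K]=0$, so
\[
\widehat{Q}^2 = \delta_{K\rho} - [\partial_K,S] = 0 .
\]
We also have $[B,T] = [d,T] = -\partial_rK$, so
\[
[\hbar\partial_T,\widehat{Q}] = \hbar\,\partial_{\partial_rK} - \delta_{T\rho} = \partial_r\widehat{Q}.
\]
Hence $e^{-r\hbar\partial_T}\,\widehat{Q}\,e^{r\hbar\partial_T}$ does not depend on $r$, and $e^{\hbar\partial_T}\widehat{Q}_\epsilon = \widehat{Q}_L\,e^{\hbar\partial_T}$.

\end{document}
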